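\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremp}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{claim}{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\conv}{conv}

\title{On a conjecture by Jer\'onimo-Castro, Magazinov and Sober\'on}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Take two finite families of translates of a planar convex body $K$, and suppose that each member of the first meets each member of the second. Can one of them always be pierced by three points? This is the two-family case of a conjecture of Jer\'onimo-Castro, Magazinov and Sober\'on, and it is stronger than Dol'nikov's problem on three families.

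We answer the question positively for every centrally symmetric $K$, and for every $K$ with an edge that is a longest chord in its direction, which includes all quadrilaterals. For an arbitrary $K$ we show that, in one of the two families, three points pierce all members whose translation vectors lie on the boundary of the convex hull of that family's vectors. For triangles we prove the conjecture with any number of families.
\end{abstract}

\section{Introduction}

By Helly's theorem, a finite family of convex sets in the plane has a common point as soon as every three of its members do. If we only know that every two members meet, then no bounded number of points need pierce the family, as segments in general position show. The situation changes when the sets are translates of one another.

The \emph{piercing number} $\pi(\F)$ of a family $\F$ is the least size of a set that meets all its members. A \emph{convex body} is a compact convex set with non-empty interior. The following result settled a conjecture of Gr\"unbaum \cite{Gru59}, who had proved it in the centrally symmetric case.

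\begin{theoremp}[Karasev, 2000 \cite{Kar00}]
Every finite family $\F$ of pairwise intersecting translates of a planar convex body satisfies $\pi(\F)\le 3$.
\end{theoremp}

The number three is already needed for disks. We are interested in colourful forms of this theorem, in the sense of Lov\'asz's colourful Helly theorem \cite{Bar82}. Call families $\F_1,\ldots,\F_k$ \emph{cross-intersecting} if any two sets taken from different families meet. In 2011 Dol'nikov \cite{Dol} asked whether, among three cross-intersecting families of translates of a planar convex body $K$, one has piercing number at most three. Jer\'onimo-Castro, Magazinov and Sober\'on \cite{JMS} proved this for centrally symmetric bodies and for triangles, and they proved the analogous statement with four families for every $K$. They also proposed a stronger statement, which they verified for disks.

\begin{conjecture}[\cite{JMS}]\label{conj:jms}
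Let $k\ge2$, and let $\F_1,\ldots,\F_k$ be non-empty finite cross-intersecting families of translates of a planar convex body $K$. Then $\pi(\bigcup_{i\ne m}\F_i)\le3$ for some $m$.
\end{conjecture}

The case $k=2$ says that one of \emph{two} cross-intersecting families can be pierced by three points. It implies a positive answer to Dol'nikov's question for the same body, since the third family can be ignored. The arguments of \cite{JMS} for symmetric bodies and for triangles use the third family in an essential way.

Two further results on Conjecture~\ref{conj:jms} are closest to ours.

\begin{theoremp}[Gomez-Navarro and Rold\'an-Pensado, 2023 \cite{GR}]
Conjecture~\ref{conj:jms} holds for $k=2$ if $K$ has constant width, or if its Banach--Mazur distance to the disk is at most $1.1178$.
\end{theoremp}

\begin{theoremp}[Mart\'inez-Sandoval and Rold\'an-Pensado, 2023 \cite{MR}]
Conjecture~\ref{conj:jms} holds for all $K$ and $k$ if three is replaced by four.
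\end{theoremp}

Both proofs compare $K$ with a fixed shape and use line transversals in a few directions. Here we develop a method that makes no such comparison, and which gives three points for every convex body as far as the boundary is concerned. For a family $\F=\{K+t:t\in X\}$, let $\partial\F$ consist of the members $K+t$ with $t$ on the boundary of $\conv X$. Call an edge of $K$ \emph{diametral} if no parallel chord of $K$ is longer. Our main results are as follows.

\begin{theorem}\label{thm:boundary}
Let $\F_1,\F_2$ be non-empty finite cross-intersecting families of translates of an arbitrary planar convex body. Then $\pi(\partial\F_m)\le3$ for some $m\in\{1,2\}$.
\end{theorem}

\begin{theorem}\label{thm:symmetric}
Let $\F_1,\F_2$ be non-empty finite cross-intersecting families of translates of a centrally symmetric planar convex body. Then $\pi(\F_m)\le3$ for some $m\in\{1,2\}$.
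\end{theorem}

\begin{theorem}\label{thm:edge}
Let $\F_1,\F_2$ be non-empty finite cross-intersecting families of translates of a planar convex body with a diametral edge. Then $\pi(\F_m)\le3$ for some $m\in\{1,2\}$.
\end{theorem}

Theorem~\ref{thm:boundary} proves the case $k=2$ of the conjecture, for every $K$, whenever the translation vectors of each family are in convex position. Theorems~\ref{thm:symmetric} and \ref{thm:edge} contain both cases of Dol'nikov's problem solved in \cite{JMS}, and they use the smallest possible number of families. An edge of a polygon is diametral when the two angles at its ends add up to at most $180^\circ$, so Theorem~\ref{thm:edge} applies to all triangles and all convex quadrilaterals.

Theorem~\ref{thm:symmetric} also has a consequence for bodies without any symmetry.

\begin{corollary}\label{cor:cliques}
Of any two non-empty finite cross-intersecting families of translates of a planar convex body, one is a union of three pairwise intersecting subfamilies.
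\end{corollary}

For triangles, a separate short argument deals with any number of families.

\begin{theorem}\label{thm:triangles}
Conjecture~\ref{conj:jms} holds for all $k\ge2$ when $K$ is a triangle.
\end{theorem}

We do not prove Conjecture~\ref{conj:jms} in full. For two families and a general body, the missing step concerns the members outside $\partial\F_m$, and we state it precisely in Section~\ref{sec:final}.

In Section~\ref{sec:restatement} we pass from piercing to covering and state Theorem~\ref{thm:arcs}, a result on boundary arcs that is the core of the paper. Sections~\ref{sec:edge} and \ref{sec:symmetric} deduce Theorems~\ref{thm:boundary}, \ref{thm:symmetric} and \ref{thm:edge} from it, and Section~\ref{sec:arcs} proves it. The plan of covering the boundary first and the middle afterwards comes from the treatment of triangles in \cite{JMS}. Section~\ref{sec:triangles} contains the proof of Theorem~\ref{thm:triangles}.

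\section{Restatement in terms of coverings}\label{sec:restatement}

Throughout, $D=K-K$ is the difference body of $K$, and $\|\cdot\|$ is the norm with unit ball $D$. We write $h_S$ for the support function of a set $S$.

We use the standard passage from piercing to covering, as in \cite{Kar00,JMS}. A point $x$ lies in $K+t$ exactly when $t\in x-K$. The translates $K+t$ and $K+t'$ meet exactly when $\|t-t'\|\le1$. Replacing $K$ by $-K$ changes neither $D$ nor any of our hypotheses on the body. Hence we may work with finite sets $X_1,\ldots,X_k$ such that
\[
X_i-X_j\subset D\qquad\text{for } i\ne j,
\]
and our task is to cover the relevant points by three translates of $K$.

We say that a compact set \emph{fits} in $K$, or simply fits, if some translate of $K$ contains it. A segment fits exactly when its length in the norm $\|\cdot\|$ is at most one. A Hausdorff limit of sets that fit also fits. Thus a set that does not fit keeps this property under small changes of the set or of $K$.

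A closed arc of the boundary of a convex body $A$ is \emph{bad} if it does not fit in $K$. We call $A$ \emph{admissible} if $\partial A$ does not contain three bad arcs with pairwise disjoint relative interiors.

\begin{theorem}\label{thm:arcs}
Let $K$, $A$, $B$ be planar convex bodies with $A-B\subset K-K$. Then $A$ or $B$ is admissible.
\end{theorem}

The next lemma turns admissibility into a covering of the boundary. The horizontal direction in it can be chosen freely.

\begin{lemma}\label{lem:split}
Let $A$ be admissible, and suppose that $A$ does not fit. Then there are points $N_1,N_2,N_3$ that divide $\partial A$ into three arcs (possibly degenerate), each of which fits. Moreover, $N_2$ and $N_3$ have the same height, and $N_1$ is not lower than they are.
\end{lemma}

\begin{proof}
Let $\Gamma_t$, $0\le t\le1$, be arcs growing continuously from a lowest point of $A$ to the whole of $\partial A$, in such a way that the two ends of $\Gamma_t$ have the same height. Thus $\Gamma_t$ first grows inside the bottom edge, if there is one, then follows a rising horizontal line, and finally grows inside the top edge, if there is one. No point of the complementary arc is lower than the ends of $\Gamma_t$. Let $t_0<1$ be the largest value for which $\Gamma_{t_0}$ fits.

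Fix $t\in(t_0,1)$, and let the complementary arc run from $P$ to $Q$. Let $N$ be its last point for which the arc $PN$ fits. If the arc $NQ$ were bad, moving $N$ slightly towards $Q$ would make both $PN$ and $NQ$ bad. Since $\Gamma_t$ is bad too, this contradicts admissibility. So both $PN$ and $NQ$ fit. Now let $t$ decrease to $t_0$ along a sequence for which $N$ converges.
\end{proof}

\section{Proof of Theorems \ref{thm:boundary} and \ref{thm:edge}}\label{sec:edge}

Let $X_1-X_2\subset D$. Each of $\conv X_1$ and $\conv X_2$ lies in a translate of $D$. If one of them is a segment or a point, then it has length at most two, and two translates of $K$ cover it. If one of them fits, one translate is enough. So in this section and the next we assume that both are convex bodies that do not fit.

By Theorem~\ref{thm:arcs} we may also assume that $A=\conv X_1$ is admissible.

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
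By Lemma~\ref{lem:split}, three translates of $K$ cover $\partial A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Choose coordinates in which the diametral edge is $[0,1]\times\{0\}$ and $K$ lies above it. The bodies $K$ and $K+(1,0)$ have disjoint interiors, so a line separates them. This line passes through $(1,0)$ and is not horizontal. After a shear we therefore have
\[
[0,1]\times\{0\}\subset K\subset[0,1]\times[0,\infty).
\]
Consequently, a translate of $K$ that contains a point also contains the vertical segment from that point down to its bottom edge.

Take $N_1,N_2,N_3$ from Lemma~\ref{lem:split}. Let $K_1,K_2,K_3$ be translates of $K$ that contain the arcs $N_2N_3$, $N_3N_1$, $N_1N_2$, respectively. They cover the convex hulls of these arcs, so it remains to cover the triangle $N_1N_2N_3$.

Let $F$ be the vertical projection of $N_1$ to the horizontal line through $N_2$ and $N_3$. The bottom edges of $K_2$ and $K_3$ are not above this line, and both translates contain $N_1$. Hence $F\in K_2\cap K_3$. Thus $K_2$ contains the triangle $N_1FN_3$, and $K_3$ contains the triangle $N_1FN_2$. These two triangles cover the triangle $N_1N_2N_3$.
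\end{proof}

\section{Proof of Theorem \ref{thm:symmetric}}\label{sec:symmetric}

We now assume $K=-K$, so that $K=\frac12D$. In this case all three translates can be made to pass through a point given in advance.

\begin{lemma}\label{lem:lens}
Let $\|d\|=1$, and let $L=\{y:\|y+d/2\|\le1,\ \|y-d/2\|\le1\}$. If a compact set $S\subset L$ fits in $K$, then so does $S\cup\{0\}$.
\end{lemma}

We first explain why the lemma is sufficient.

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
If $X_2$ has diameter at most one, Karasev's theorem applies to it. Otherwise $\conv X_2$ contains two points at distance exactly one. After a translation these are $d/2$ and $-d/2$, and then $A\subset L$.

By Lemmas~\ref{lem:split} and \ref{lem:lens}, there are three translates of $K$ that cover $\partial A$ and all contain the origin. Every point of $A$ lies on a segment from the origin to a point of $\partial A$, so these translates cover $A$.
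\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lens}]
We apply Helly's theorem to the sets $s+K$, $s\in S\cup\{0\}$. It suffices to show that $\{0,y,y'\}$ fits whenever $y,y'\in L$ and $\|y-y'\|\le1$. Note that $\|y\|,\|y'\|\le1$. If $y$ and $y'$ are linearly dependent, the three points lie on a segment of length at most one, and we are done.

Otherwise write $d=\sigma y+\tau y'$. By interchanging $y,y'$ and changing the sign of $d$, we may assume $\sigma\ge|\tau|$. Put
\[
s=\sigma+|\tau|,\qquad \alpha=\sigma/s,\qquad \beta=|\tau|/s,\qquad g=d/s .
\]
Then $\alpha+\beta=1$, $\alpha\ge\beta$, and $g=\alpha y\pm\beta y'$, with the sign of $\tau$. The point
\[
\alpha(y+d/2)+\beta(\pm y'+d/2)=(1/s+1/2)\,d
\]
lies in $D$, so $s\ge2$. By convexity, $y\pm g$ and $y'\pm g$ lie in $D$ for both signs.

We look for $w\in D$ with $w-2y\in D$ and $w-2y'\in D$. The translate $K+w/2$ will then contain $0$, $y$ and $y'$.

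\medskip\noindent\textbf{Case 1.} $g=\alpha y+\beta y'$. Take
\[
w=y+y'=\beta(y+g)+\alpha(y'+g)\in D.
\]
The other two vectors are $\pm(y-y')$, which lie in $D$.

\medskip\noindent\textbf{Case 2.} $g=\alpha y-\beta y'$. Take $w=y'+g=\alpha(y+y')\in D$. Then $w-2y'=g-y'\in D$, and
\[
w-2y=2\beta(-y-g)+(\alpha-\beta)(y'-g)
\]
is a convex combination of two points of $D$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cliques}]
For any $K$, the symmetric body $\frac12D$ has difference body $D$. By Theorem~\ref{thm:symmetric}, one of $X_1,X_2$ is covered by three translates of $\frac12D$. Two points in the same translate are at distance at most one, so the corresponding translates of $K$ meet.
\end{proof}

\section{Proof of Theorem \ref{thm:arcs}}\label{sec:arcs}

Suppose that neither $A$ nor $B$ is admissible. The idea is to roll $A$ around $B$. Six steps of length one along $\partial D$ make a full turn, and we show that each bad arc, whether of $A$ or of $B$, uses up more than one such step.

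Shorten the six bad arcs slightly, so that those on the same body are pairwise disjoint. Then replace $K$ by a slightly larger body that is smooth and strictly convex, keeping the arcs bad. The body $D$ is now smooth and strictly convex as well. The first lemma lets us enlarge $A$ and $B$.

\begin{lemma}\label{lem:monotone}
Let $K$ be smooth and strictly convex, and let $A\subset A'$ be convex bodies. If $\partial A$ contains three pairwise disjoint bad arcs, then so does $\partial A'$.
\end{lemma}

We also need a classical fact (see \cite[Section 3.2]{Sch}): \emph{every non-empty intersection of translates of a planar convex body is a Minkowski summand of that body.} Apply it to $B'=\bigcap_{a\in A}(a+D)$, which contains $B$. We obtain a compact convex set $A'$ with $A'-B'=D$. Since $A-B'\subset A'-B'$, comparing support functions gives $A\subset A'$. By Lemma~\ref{lem:monotone}, we may therefore assume that
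\[
A-B=D.
\]
In particular $A$ and $B$ are strictly convex.

Put $n(\theta)=(\cos\theta,\sin\theta)$ and $e(\theta)=(-\sin\theta,\cos\theta)$. Let $v(\theta)\in\partial D$ and $a(\theta)\in\partial A$ be the points with outer normal $n(\theta)$, and let $b(\theta)\in\partial B$ be the point with outer normal $-n(\theta)$. These are continuous $2\pi$-periodic functions, and $v=a-b$. Thus $A-v(\theta)$ touches $B$ from outside at $b(\theta)$. In terms of arc length,
\[
da=e\,d\mu_A,\qquad db=-e\,d\mu_B,\qquad dv=e\,d\mu,\qquad \mu=\mu_A+\mu_B,
\]
for non-negative measures $\mu_A,\mu_B$ without atoms. We write $A[s,t]=a([s,t])$ and $B[s,t]=b([s,t])$. Interchanging $A$ and $B$ only replaces $v$ by $-v$ and shifts the parameter by $\pi$.

Since $D$ is strictly convex, $\partial D$ meets $\partial D+v(c)$ in exactly two points, one on each side of the line $\R v(c)$. So there is a unique $c^+\in(c,c+\pi)$ with $\|v(c^+)-v(c)\|=1$, and it depends continuously on $c$. Uniqueness gives
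\[
v(c^{++})=v(c^+)-v(c),\qquad v(c^{+++})=-v(c).
\]
These points belong to the familiar affine regular hexagon inscribed in $D$. Hence $c\mapsto c^+$ is an increasing homeomorphism of $\R$, and its sixth iterate is $c\mapsto c+2\pi$.

For $c\le\tau\le c'$ and $c\le\min(r,s)$ define
\begin{align*}
T(c,\tau,c')&=\bigl(A[c,\tau]-v(c)\bigr)\ \cup\ B[c,c']\ \cup\ \bigl(A[\tau,c']-v(c')\bigr),\\
S(c;r,s)&=\bigl(A[c,r]-v(c)\bigr)\ \cup\ B[c,s].
\end{align*}
The set $S(c;r,s)$ consists of two arcs that leave the point of contact $b(c)$ in opposite directions. Up to translation, its definition is symmetric in $A$ and $B$.

\begin{lemma}\label{lem:step}
For $c\le\tau\le c^+$, the set $T(c,\tau,c^+)$ fits in $K$.
\end{lemma}

\begin{lemma}\label{lem:exchange}
Let $M$ be a strictly convex body. Let $c\le\tau\le c'\le\min(r,s)$, with $c'-c<\pi$. Suppose that $T(c,\tau,c')$ fits in $M$, while neither $A[\tau,r]$ nor $S(c;\tau,s)$ fits in $M$. Then $S(c';r,s)$ does not fit in $M$.
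\end{lemma}

We postpone the proofs of the three lemmas and complete the argument.

\begin{proof}[Proof of Theorem~\ref{thm:arcs}]
Choose $\lambda>1$ so close to one that none of the six arcs fits in $M=\lambda K$. By Lemma~\ref{lem:step} and uniform continuity, there is $\eta>0$ such that the function $f(c)=c^++\eta$ has the following properties:
\begin{itemize}
\item $f(c)<c+\pi$ for all $c$;
\item $T(c,\tau,f(c))$ fits in $M$ whenever $c\le\tau\le f(c)$, and the same holds with $A$ and $B$ interchanged.
\end{itemize}
Since $c\mapsto c^+$ is increasing, the sixth iterate of $f$ satisfies
\begin{equation}\label{eq:gain}
f^6(c)\ge c+2\pi+\eta .
\end{equation}

Extend the bad arcs until they cover the two boundaries. This gives increasing sequences $(r_i)_{i\in\mathbb Z}$ and $(s_j)_{j\in\mathbb Z}$, with $r_{i+3}=r_i+2\pi$ and $s_{j+3}=s_j+2\pi$, such that none of the arcs $A[r_i,r_{i+1}]$ and $B[s_j,s_{j+1}]$ fits in $M$. Call a triple $(c,i,j)$ \emph{blocked} if $c\le\min(r_i,s_j)$ and $S(c;r_i,s_j)$ does not fit in $M$.

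\begin{claim}
If $(c,i,j)$ is blocked, then so is $(f(c),i+1,j)$ or $(f(c),i,j+1)$.
\end{claim}

By symmetry we may assume $r_i\le s_j$. Put $c'=f(c)$. We show that $(c',i+1,j)$ is blocked.

\medskip\noindent\textbf{Case 1.} $c'\le r_i$. Then $S(c';r_{i+1},s_j)$ contains a translate of $A[r_i,r_{i+1}]$, so it does not fit in $M$.

\medskip\noindent\textbf{Case 2.} $r_i<c'$. The set $T=T(c,r_i,c')$ fits in $M$. We have $s_j>c'$, since otherwise $S(c;r_i,s_j)\subset T$. We also have $r_{i+1}>c'$, since otherwise $T$ contains a translate of $A[r_i,r_{i+1}]$. Now Lemma~\ref{lem:exchange}, with $\tau=r_i$, $r=r_{i+1}$ and $s=s_j$, proves the claim.

\medskip
Choose $j_0$ with $s_{j_0}\ge r_0$. The triple $(r_0,1,j_0)$ is blocked, because its set contains a translate of $A[r_0,r_1]$. Apply the claim $6N$ times. One of the two indices is increased at most $3N$ times, so
\[
f^{6N}(r_0)\le\max(r_1,s_{j_0})+2\pi N .
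\]
By \eqref{eq:gain}, the left side is at least $r_0+2\pi N+\eta N$. For large $N$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:monotone}]
We push points outwards along suitable rays. These are the rays of the non-expansive retraction of a normed plane onto a convex set \cite{Karl}, but we need a different property of them.

Let $I$ be the polar body of $D$, rotated by a right angle. It is smooth and strictly convex. For a unit vector $\nu$, let $t(\nu)$ be the point of $I$ with outer normal $\nu$. Then $\langle t(\nu),\nu\rangle>0$. By polarity, $t(\nu)$ is parallel to the supporting line of $D$ at the boundary points of $D$ orthogonal to $\nu$. Hence it is parallel to the supporting lines of $K$ at the two ends of the longest chord of $K$ orthogonal to $\nu$.

For each $y\in\partial A$ choose an outer normal $\nu$ of $A$ at $y$, and consider the ray $\{y+s\,t(\nu):s\ge0\}$. Its point with parameter $s$ lies on the boundary of $A+sI$, with outer normal $\nu$. For $s>0$ these bodies are smooth, and their boundaries are pairwise disjoint. So rays from different points $y$ are disjoint. Let $y'$ be the last point of the ray that belongs to $A'$. The map $y\mapsto y'$ from $\partial A$ to $\partial A'$ preserves cyclic order, since both orders agree with the order in which the rays cross a large circle. It is therefore enough to show that the image of a bad arc $\Gamma$ does not fit.

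Let $K^*=\kappa K+x$ be a smallest positive homothet of $K$ that contains $\Gamma$, so that $\kappa>1$. By minimality there are two or three points $y_i\in\Gamma\cap\partial K^*$, and non-zero outer normals $n_i$ of $K^*$ at these points, with $\sum n_i=0$.

Fix $i$, and let $\nu$ be the normal chosen at $y_i$. Regard $\nu$ as pointing down, so that $y_i$ is a lowest point of $A$. At every point of $\partial K^*$ strictly above the longest horizontal chord of $K^*$, the outer normal has negative inner product with $t(\nu)$. At all other points this inner product is non-negative. If $y_i$ were strictly above that chord, then all the $y_j$ would be, contradicting $\sum n_j=0$. Hence $\langle t(\nu),n_i\rangle\ge0$, and so $\langle y_i',n_i\rangle\ge\langle y_i,n_i\rangle$. Adding these inequalities gives
\[
\sum\langle y_i',n_i\rangle\ \ge\ \sum h_{K^*}(n_i)\ =\ \kappa\sum h_K(n_i)\ >\ \sum h_K(n_i).
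\]
Since $\sum n_i=0$, no translate of $K$ contains all the points $y_i'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Put $c'=c^+$, $d=v(c')-v(c)$ and $w=a(\tau)-v(c')$. Let $Z$ be the set of all vectors $\int_c^{c'}\rho\, e\,d\mu$, where $0\le\rho\le1$ is measurable. Then $T(c,\tau,c')\subset w+Z$, as the following identities show:
\begin{align*}
a(\theta)-v(c)-w&=d-\bigl(a(\tau)-a(\theta)\bigr) &&(c\le\theta\le\tau),\\
b(\theta)-w&=\bigl(b(\theta)-b(\tau)\bigr)+\bigl(v(c')-v(\tau)\bigr) &&(c\le\theta\le\tau),\\
b(\theta)-w&=\bigl(a(\theta)-a(\tau)\bigr)+\bigl(v(c')-v(\theta)\bigr) &&(\tau\le\theta\le c'),\\
a(\theta)-v(c')-w&=a(\theta)-a(\tau) &&(\tau\le\theta\le c').
\end{align*}
Since $\|d\|=1$, we may translate $K$ so that it contains $0$ and $d$. We show that $h_Z(u)\le h_K(u)$ for every unit vector $u$.

If $\langle e(\theta),u\rangle$ does not change sign on $[c,c']$, then
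\[
h_Z(u)=\max(0,\langle d,u\rangle)\le h_K(u).
\]
Otherwise $u=\pm n(\varphi)$ for some $\varphi\in(c,c')$. We have $Z=d-Z$, and the body $d-K$ also contains $0$ and $d$ and has difference body $D$. So it suffices to treat $u=n(\varphi)$. In that case
\[
h_Z(u)=\langle v(\varphi)-v(c),u\rangle=h_K(u)+h_K(-u)-\langle v(c),u\rangle .
\]
For any $x\in K$, both $-x$ and $d-x$ lie in $D$. Comparing them with $v(c)$ and $v(c')=v(c)+d$, respectively, gives
\[
\langle -x-v(c),n(c)\rangle\le0,\qquad \langle -x-v(c),n(c')\rangle\le0 .
\]
As $c'-c<\pi$, the vector $u$ is a positive combination of $n(c)$ and $n(c')$. Therefore $h_K(-u)\le\langle v(c),u\rangle$, and $h_Z(u)\le h_K(u)$ follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
We start with a form of the well-known parity property of pseudo-disks (compare \cite{BPR}).

\begin{claim}
Let $M_1,M_2$ be translates of $M$ with a common point $p$. There are no points $z_1,z_3\in M_1\setminus M_2$ and $z_2,z_4\in M_2\setminus M_1$ whose directions from $p$ have angles $\alpha_1\le\alpha_2\le\alpha_3\le\alpha_4\le\alpha_1+2\pi$.
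\end{claim}

Suppose that such points exist. Choose coordinates with $M_2=M_1+(0,1)$, and let the graphs of $g_-$ and $g_+$ be the lower and upper boundaries of $M_1$. The strictly concave function $g_+-g_-$ is at least one on a non-empty interval $[x_1,x_2]$, with equality at its ends. Let $\ell$ be the affine function that agrees with $g_+$ and $g_-+1$ at $x_1$ and $x_2$. If $x_1=x_2$, take for its graph a line separating $M_1$ and $M_2$. Then $g_-+1\le\ell\le g_+$ on the interval, and $g_+<\ell<g_-+1$ outside it. So $M_1\setminus M_2$ lies strictly below the graph of $\ell$, and $M_2\setminus M_1$ lies strictly above it.

By symmetry, assume that $p$ is on or below this line. The segment $[z_2,z_4]$ lies strictly above it, so it subtends an angle less than $\pi$ at $p$. This angle contains the direction of a point $z\in\{z_1,z_3\}$. The ray from $p$ through $z$ meets $[z_2,z_4]$ at a point $m$, and $[p,m]\subset M_2$. Since $z\notin M_2$, the point $z$ lies beyond $m$, and hence strictly above the line. This contradiction proves the claim.

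\medskip
Now suppose that translates $M_1,M_2$ of $M$ satisfy
\[
M_1\supset S(c';r,s),\qquad M_2\supset T(c,\tau,c').
\]
Both contain $p=b(c')=a(c')-v(c')$. Neither of them contains $A[\tau,r]-v(c')$ or $S(c;\tau,s)$. So there are points
\begin{align*}
z_1&\in A[c',r]-v(c'), & z_2&\in A[\tau,c']-v(c'),\\
z_3&\in B[c',s], & z_4&\in B[c,c']\cup\bigl(A[c,\tau]-v(c)\bigr),
\end{align*}
with $z_1,z_3\in M_1\setminus M_2$ and $z_2,z_4\in M_2\setminus M_1$. Let $\alpha_i$ be the angle of $z_i-p$, measured counterclockwise from $e(c')$.

As $\theta$ runs from $c'$ to $c'+2\pi$, the angle of $a(\theta)-v(c')-p$ is non-decreasing and stays in $[0,\pi]$. The angle of $b(\theta)-p$ is non-decreasing and stays in $[\pi,2\pi]$. Since $z_1$ and $z_3$ are not in $M_2$, they do not belong to $A[\tau,c']-v(c')$ and $B[c,c']$, respectively. It follows that
\[
0\le\alpha_1\le\alpha_2\le\pi\le\alpha_3\le2\pi,
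\]
and that every point of $B[c,c']$ other than $p$ has angle in $[\alpha_3,2\pi]$. If $z_4\in B[c,c']$, this already contradicts the claim.

It remains to consider $z_4=a(\theta)-v(c)$ with $\theta\in[c,\tau]$. Put $q=b(c)$. The vector
\[
z_4-p=\bigl(a(\theta)-a(c)\bigr)+(q-p)
\]
lies in the cone spanned by $e(c)$ and $e(c')$. Hence $\gamma\le\alpha_4\le2\pi$, where $\gamma=2\pi-(c'-c)>\pi$. By the claim, we must have $\alpha_4<\alpha_3$.

Let $\psi(x)=\langle p-x,n(c)\rangle$. The common supporting line of $B$ and $A-v(c)$ at $q$ gives
\[
\psi(z_3)\le\psi(q)\le\psi(z_4).
\]
Also $\psi(z_3)>0$, because $\gamma<\alpha_3\le2\pi$. In particular $q\ne p$, so the angle of $q-p$ is at least $\alpha_3$. We can therefore write
\[
z_3-p=\xi(z_4-p)+\zeta(q-p),\qquad \xi,\zeta\ge0 .
\]
Applying $\psi$ gives $(\xi+\zeta)\psi(q)\le\psi(z_3)\le\psi(q)$, so $\xi+\zeta\le1$. Thus $z_3$ lies in the triangle with vertices $p,q,z_4$. This triangle is contained in $M_2$, whereas $z_3\notin M_2$, a contradiction.
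\end{proof}

\section{Proof of Theorem \ref{thm:triangles}}\label{sec:triangles}

As in the proof for disks in \cite{JMS}, we discard the colour that contains a farthest pair of points.

Identify the plane with a plane $x+y+z=\sigma$ in $\R^3$, in such a way that the translates of $K$ are the sets
\[
Q(a,b,c)=\{x\ge a,\ y\ge b,\ z\ge c\},\qquad a+b+c=\sigma-1 .
\]
Points of different sets $X_i$ then differ by at most one in each coordinate. Let $\varepsilon\ge0$ be the least number such that each coordinate ranges over an interval of length at most $1+\varepsilon$ on $\bigcup X_i$.

If $\varepsilon=0$, choose $m$ arbitrarily. If $\varepsilon>0$, we may assume that two points differ by $1+\varepsilon$ in the coordinate $x$. They belong to the same set $X_m$. For every point of the other sets, the coordinate $x$ is within one of both these values, so it lies in an interval of length $1-\varepsilon$. In both cases we may translate the coordinates, changing $\sigma$, so that all points of $\bigcup_{i\ne m}X_i$ satisfy
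\[
0\le x\le1-\varepsilon,\qquad 0\le y\le1+\varepsilon,\qquad 0\le z\le1+\varepsilon .
\]

Put $b=(\sigma-1)/2$. A point with $y\ge b$ and $z\ge b$ lies in $Q(0,b,b)$. If $y<b$, then $x+z>b+1$, which gives $x>b-\varepsilon$ and $z>b+\varepsilon$. Such a point lies in $Q(b-\varepsilon,0,b+\varepsilon)$. Symmetrically, a point with $z<b$ lies in $Q(b-\varepsilon,b+\varepsilon,0)$. So these three translates cover $\bigcup_{i\ne m}X_i$. \qed

\section{A final remark}\label{sec:final}

Theorem~\ref{thm:arcs} holds for every convex body. The hypotheses of Theorems~\ref{thm:symmetric} and \ref{thm:edge} serve only to prevent the three translates from leaving a hole in the middle of $A$. Such a hole can occur for a poor choice of arcs. For example, let $K$ be a triangle and $A=-K$, which is admissible by Theorem~\ref{thm:arcs} with $B=A$. The three translates of $K$ that share a side with $A$ cover $\partial A$ and contain no interior point of $A$.

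The case $k=2$ of Conjecture~\ref{conj:jms} would follow for all $K$ from a statement about a single set: \emph{every admissible convex body can be covered by three translates of $K$.} Section~\ref{sec:edge} proves this when $K$ has a diametral edge. We have not been able to prove it in general.

\begin{thebibliography}{99}

\bibitem{Bar82} I. B\'ar\'any, \emph{A generalization of Carath\'eodory's theorem}, Discrete Math. \textbf{40} (1982), 141--152.

\bibitem{BPR} S. Buzaglo, R. Pinchasi and G. Rote, \emph{Topological hypergraphs}, in: Thirty Essays on Geometric Graph Theory, Springer, 2013, 71--81.

\bibitem{Dol} V. Dol'nikov, Problem 8, in: \emph{Discrete Geometry}, Oberwolfach Reports \textbf{8}, no.~3, 2459--2548.

\bibitem{GR} C. Gomez-Navarro and E. Rold\'an-Pensado, \emph{Transversals to colorful intersecting convex sets}, arXiv:2305.16760.

\bibitem{Gru59} B. Gr\"unbaum, \emph{On intersections of similar sets}, Portugal. Math. \textbf{18} (1959), 155--164.

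\bibitem{JMS} J. Jer\'onimo-Castro, A. Magazinov and P. Sober\'on, \emph{On a problem by Dol'nikov}, Discrete Math. \textbf{338} (2015), 1577--1585; arXiv:1310.4714.

\bibitem{Kar00} R. N. Karasev, \emph{Transversals for families of translates of a two-dimensional convex compact set}, Discrete Comput. Geom. \textbf{24} (2000), 345--354.

\bibitem{Karl} L. A. Karlovitz, \emph{The construction and application of contractive retractions in 2-dimensional normed linear spaces}, Indiana Univ. Math. J. \textbf{22} (1972), 473--481.

\bibitem{MR} L. Mart\'inez-Sandoval and E. Rold\'an-Pensado, \emph{On a colorful problem by Dol'nikov concerning translates of convex bodies}, arXiv:2307.07714.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
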